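\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A gambler's ruin proof of the cluster structure\\
of metastable states in a Brownian landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion in a two-sided Brownian environment is trapped in wells of
increasing depth. Cheliotis showed, using excursion theory, that the
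logarithms of these depths form a stationary renewal cluster process. We give
a short proof based on the strong Markov property and gambler's ruin. The
heights of the two walls of the valley explored so far form a Markov chain,
and its transition rule produces both the centers and the clusters. One
martingale then gives the generating function of a cluster, and with it the
law of large numbers and the central limit theorem for the number of wells.
We also correct the value of the limiting variance.
\end{abstract}

\section{Introduction and statement of the results}

Let $(B_s)_{s\in\RR}$ be a two-sided standard Brownian motion with $B_0=0$.
The diffusion in the environment $B$ is given formally by
$dX_t=d\beta_t-\frac12B'(X_t)\,dt$, where $\beta$ is an independent Brownian
motion. It needs a time of order $e^h$ to leave a well of depth $h$, so it
spends long periods near the bottoms of deeper and deeper wells
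\citep{Brox}.

These bottoms are defined as follows. For $h>0$, a point $x$ is an
\textbf{$h$-minimum} of $B$ if there are $s<x<t$ with
\[
B_x=\min_{[s,t]}B,\qquad B_s\ge B_x+h,\qquad B_t\ge B_x+h,
\]
that is, if it is the bottom of a well of depth at least $h$. An
\textbf{$h$-maximum} is an $h$-minimum of $-B$. The two kinds of $h$-extrema
alternate along the line \citep{NP}. Of the two that are adjacent to the
origin, let $x_B(h)$ be the one that is an $h$-minimum. At time $e^h$ the
diffusion is typically near $x_B(h)$. We study
\[
\xi:=\{t\in\RR:\ x_B\text{ jumps at }e^t\},
\]
and write $N(A)$ for the number of points of $\xi$ in $A$.

\citet{DMF} analyzed the jumps of $x_B$ by renormalization. They predicted the
density $4/3$ and expressed the large deviations of the number of jumps
through confluent hypergeometric functions. \citet{DGZ} computed the
probability that $x_B$ is constant on an interval, and \citet{C05} studied its
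changes of sign. The full law of $\xi$ was found by \citet{C15}. Our purpose is
to give simpler proofs of his results, which we now state. References to that
paper are to its arXiv version of August 2013. Throughout, $\Exp(r)$ is the
exponential law with rate $r$, and
\[
\gamma:=\int_0^\infty\frac{e^{-y}}{1+y}\,dy\approx0.596347 .
\]

\begin{corollary}[Mean density]\label{density}
The mean measure of $\xi$ is $4/3$ times Lebesgue measure, and
$N[0,t]/t\to4/3$ almost surely as $t\to\infty$.
\end{corollary}

\begin{theorem}[Fluctuations]\label{clt}
As $t\to\infty$, the law of $(N[0,t]-\frac43t)/\sqrt t$ converges to the
centered normal law with variance
\[
\sigma^2=\frac{28}{27}-\frac49\gamma\approx0.771994 .
\]
\end{theorem}

The variance is given in \citet{C15} with $64/27$ in place of $28/27$. At the
end of Section~\ref{sec:clt} we locate the slip and check independently that
the larger value is impossible. Both statements above are consequences of the
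main theorem, which describes $\xi$ completely.

\subsection{The law of the process $\xi$}\label{sec:law}

We first construct one cluster. Let $t_1=0$, and let $t_2<t_3<\cdots$ be a
Poisson process of rate $1$ on $(0,\infty)$. Let $Y_1,Y_2,\ldots\sim\Exp(1)$
and $Z\sim\Exp(2)$, all these objects being independent. Put
\begin{equation}\label{recursion}
z_1:=1,\qquad z_{k+1}:=z_k+Y_ke^{t_k},\qquad
\cN:=\min\{k\ge1:\ t_{k+1}>\log z_{k+1}\},
\end{equation}
and
\[
\cT:=\{t_1,\ldots,t_{\cN}\},\qquad F:=\log z_{\cN+1},\qquad R:=F+Z .
\]
The set $\cT\subset[0,F)$ is a cluster with center $0$, and $R$ is the
distance to the next center.\footnote{In \citet{C15}, $\cN$ is written as
$\max\{i:t_i\le\log z_i\}$. This must be read, as it is in the proofs there,
as the last index before the inequality first fails. The inequality itself
holds infinitely often, since it holds at $i+1$ whenever
$Y_i\ge e^{t_{i+1}-t_i}$.}
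Let $\psi$ be a stationary renewal process on $\RR$ whose gaps have law
$\Exp(1)*\Exp(2)$. For $\tau\in\psi$, let $\tau^+$ be the next point of $\psi$.

\begin{theorem}[Cluster structure]\label{cluster}
Almost surely $\cN<\infty$, and $F\sim\Exp(1)$. The process $\xi$ has the law
of
\[
\xi^*:=\bigcup_{\tau\in\psi}(\tau+\cT_\tau),
\]
where, given $\psi$, the sets $\cT_\tau$ are independent and $\cT_\tau$ has
the conditional law of $\cT$ given $R=\tau^+-\tau$.
\end{theorem}

The last result concerns the size and the length of a cluster. Here $\Psi$ is
the confluent hypergeometric function of the second kind.

\begin{theorem}\label{mgf}
Let $K(\lambda,\mu):=\EE(e^{\lambda\cN+\mu F})$. The set of
$(\lambda,\mu)\in\RR^2$ where $K$ is finite is an open convex neighborhood of
the origin, and on it
\begin{equation}\label{formula}
K(\lambda,\mu)=e^\lambda\,
\frac{\Psi(1-e^\lambda,1+\mu;1)}{\Psi(-e^\lambda,\mu;1)} .
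\end{equation}
Moreover $\EE\cN=2$, $\Var\cN=2+2\gamma$ and $\Cov(\cN,F)=1+\gamma$.
\end{theorem}

The original proof of Theorem~\ref{cluster} has two stages. It finds the
centers among the excursions of $B$ below its running maximum. It then
identifies the law of such an excursion, decomposes it using a Bessel process,
and finds the cluster in a second excursion process inside it. We instead
treat all jumps of $x_B$ alike. We keep an explored valley around the origin,
in the sense of \citet{Sinai}, and enlarge it once per jump
(Proposition~\ref{step}). A center is a jump at which the path climbs over the
level of the higher wall. No excursion theory is needed. Two ingredients of
this step are already present in \citet{C15}: gambler's ruin is used there for
the centers, and alternating descents and climbs are used inside an excursion.

For Theorem~\ref{mgf}, we view $F$ as a first passage time of an
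Ornstein--Uhlenbeck process with positive jumps. We then apply the martingale
method of \citet{Hadjiev} and \citet{Novikov}, with an extra factor that
counts the jumps. This replaces the integral and partial differential
equations of the original proof.

Sections~\ref{sec:cluster}, \ref{sec:mgf}, \ref{sec:clt} and
\ref{sec:density} contain the proofs of Theorem~\ref{cluster},
Theorem~\ref{mgf}, Theorem~\ref{clt} and Corollary~\ref{density}, in that
order.

\section{A chain of valleys. Proof of Theorem \ref{cluster}}
\label{sec:cluster}

We discard the null event on which $0$ is a local extremum of $B$ or two local
minima have the same value. By gambler's ruin we mean that Brownian motion
started at $w>0$ exceeds $r$ before it hits $0$ with probability
$1\wedge(w/r)$.

\subsection{From one valley to the next}

Let $I=[a,c]$ with $a<0<c$, and suppose that $B$ attains its minimum over $I$
only at $x\in(a,c)$. The \textbf{walls} of $I$ have heights $w^-:=B_a-B_x$ and
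$w^+:=B_c-B_x$. Put
\[
u:=w^-\wedge w^+,\qquad v:=w^-\vee w^+ .
\]
We call $I$ a \textbf{valley} with bottom $x$ if
\begin{itemize}
\item[(V1)] $B_a=\max_{[a,x]}B$ and $B_c=\max_{[x,c]}B$;
\item[(V2)] $B_t-B_s\le u$ whenever $s\in I$ and $t$ lies between $s$ and $x$.
\end{itemize}
Thus on the way to the bottom one never climbs more than $u$. A random valley
is \textbf{fresh} for a $\sigma$-field $\cG$ if $a$, $c$ and $B|_I$ are
$\cG$-measurable, and the outer paths $(B_{a-s}-B_a)_{s\ge0}$ and
$(B_{c+s}-B_c)_{s\ge0}$ are independent standard Brownian motions, independent
of $\cG$.

\begin{lemma}\label{bottom}
For a fresh valley, almost surely, $x_B(h)=x$ for every $h>u$ such that $x$ is
an $h$-minimum.
\end{lemma}

\begin{proof}
Say $x>0$. It suffices to show that no $y\in(a,x)$ is an $h$-extremum. If $y$
were an $h$-minimum, then to its right $B$ would climb by $h$ before going
below $B_y$, hence before $x$. This contradicts (V2). If $y$ were an
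$h$-maximum, there would be $s<y$ with $B_s\le B_y-h$ and $B\le B_y\le B_a$ on
$[s,y]$. By freshness, $B$ exceeds $B_a$ immediately to the left of $a$. So
$s\ge a$, which again contradicts (V2).
\end{proof}

The next fact is classical \citep{Taylor,Lehoczky}.

\begin{lemma}\label{fall}
Let $W$ be a standard Brownian motion, let $d>0$, and let $\eta$ be the first
time that $W$ is $d$ above its running minimum. Then
$\Delta:=-\min_{[0,\eta]}W$ is exponential with mean $d$.
\end{lemma}

\begin{proof}
When $W$ first hits $-y$ it is at its running minimum. So the strong Markov
property gives $\PP(\Delta\ge y+y')=\PP(\Delta\ge y)\PP(\Delta\ge y')$. Since
$W_{k+1}-W_k>d$ forces $\eta\le k+1$, we have $\EE\eta<\infty$, and Wald's
identity gives $0=\EE W_\eta=d-\EE\Delta$.
\end{proof}

\begin{proposition}\label{step}
Let $I$ be a valley that is fresh for $\cG$. There is a valley $I'\supset I$,
fresh for some $\cG'\supset\cG$, whose bottom $x'\ne x$ and wall heights
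$u'\le v'$ satisfy:
\begin{itemize}
\item[(i)] $x_B(h)=x$ for all $h\in(u,u']$;
\item[(ii)] $\PP(u'>r\mid\cG)=\dfrac ur\Big(1\wedge\dfrac vr\Big)$ for
$r\ge u$;
\item[(iii)] $v'=(v\vee u')+u'Y$, where $Y\sim\Exp(1)$ is independent of $\cG$
and $u'$.
\end{itemize}
\end{proposition}

\begin{proof}
Follow $B$ to the right from $c$ until it returns to the level $B_x$, and let
$D^+$ be the largest value of $B-B_x$ on the way. Define $D^-$ in the same
way, going left from $a$, and put $u':=D^-\wedge D^+$. Gambler's ruin on the
two sides gives (ii), and shows that $D^-\ne D^+$ almost surely. The point $x$
is an $h$-minimum for every $h\le u'$, so Lemma~\ref{bottom} gives (i).

\smallskip\noindent\emph{Construction of $I'$.}
Suppose $D^+<D^-$; we call this a step to the right. The other case is its
mirror image. Let $\rho$ be the first return to the level $B_x$ after $c$, and
set
\[
a':=\sup\{s\le a:\ B_s\ge B_x+u'\},\qquad
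c':=\inf\Big\{t\ge\rho:\ B_t-\min_{[\rho,t]}B=u'\Big\}.
\]
So on the left we raise the wall to height $u'$ if it is lower than that. On
the right we cross the barrier and stop at the first climb of height $u'$. Let
$x'$ be the minimum point of $B$ on $[\rho,c']$, and put
$Y:=(B_x-B_{x'})/u'$.

\smallskip\noindent\emph{Freshness and (iii).}
First run the right outer path up to $\rho$, which reveals $D^+$. Then run the
left outer path until $B-B_x\notin(0,D^+)$. This decides whether $D^+<D^-$,
and on that event it stops at $a'$. Apply the strong Markov property at these
two stopping times in turn. On $\{D^+<D^-\}$, given $\cG$ and
$B|_{[a',\rho]}$, the paths outside $[a',\rho]$ are independent Brownian
motions. By Lemma~\ref{fall}, $Y$ has conditional law $\Exp(1)$. By the strong
Markov property at $c'$, the outer paths of $I':=[a',c']$ are independent
Brownian motions, independent of $\cG':=\cG\vee\sigma(a',c',B|_{I'})$.

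Since $D^->u'$, we have $B\ge B_x$ on $[a',\rho]$, so $x'$ is the minimum point
on all of $I'$. Since $w^+\le u'$, we have $B_{a'}-B_x=w^-\vee u'=v\vee u'$.
Hence the walls of $I'$ have heights $(v\vee u')+u'Y$ on the left and $u'$ on
the right.

\smallskip\noindent\emph{$I'$ is a valley.}
By construction,
\begin{equation}\label{below}
B\le B_{a'}\ \text{ on }[a',x],\qquad
B\le B_x+u'\le B_{a'}\ \text{ on }[x,c'].
\end{equation}
On $[x',c']$ the path stays between $B_{x'}$ and $B_{c'}=B_{x'}+u'$. This
proves (V1), and also (V2) to the right of $x'$. It remains to check that
$B_t-B_s\le u'$ for $a'\le s\le t\le x'$. If $t\ge\rho$, this follows from the
definition of $c'$, because $B_s\ge\min_{[\rho,t]}B$. If $t<\rho$ and
$B_t\le B_x+u'$, it follows from $B_s\ge B_x$. In the remaining case,
\eqref{below} forces $t<x$ and $w^->u'$. Then $a'=a$, and (V2) for $I$
applies.
\end{proof}

To start the chain, fix $\delta>0$ and let $I_0$ be the interval between the
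first points, to the left and to the right of $0$, at which $B=\delta$. Both
its walls have height $u_0=v_0=\max_{I_0}B-\min_{I_0}B$, so it is a valley,
and it is fresh by the strong Markov property. Note that $u_0\to0$ almost
surely as $\delta\to0$.

Iterating Proposition~\ref{step} gives valleys $I_n=[a_n,c_n]$ with bottoms
$x_n$. Their wall heights $(u_n,v_n)$ form a Markov chain with transition rule
(ii)--(iii). Each step doubles $u_n$ with conditional probability at least
$1/4$, so $u_n\to\infty$. Therefore (i) gives
\begin{equation}\label{points}
\xi\cap(\log u_0,\infty)=\{\log u_n:\ n\ge1\}.
\end{equation}

\subsection{Centers and clusters}

By (ii), $\log u'$ has hazard rate $1$ between $\log u$ and $\log v$, and
hazard rate $2$ beyond $\log v$. So a transition can be generated as follows.
Add an $\Exp(1)$ variable to $\log u$.
\begin{itemize}
\item If the result is at most $\log v$, it is $\log u'$, and $v'=v+Yu'$.
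\item Otherwise $\log u'=\log v+Z$ with $Z\sim\Exp(2)$, and $v'=(1+Y)u'$.
\end{itemize}
In the second case call $\log u'$ a \textbf{center}. Since $u_0=v_0$, the
point $\log u_1$ is a center, and $\log(u_1/u_0)\sim\Exp(2)$.

The rule commutes with scaling, so we may take the value of $u$ at a center as
the unit of height. The state there is $(1,1+Y)$, with $Y$ independent of the
past. From this state, the rule is exactly the recursion \eqref{recursion}.
The chain visits
\[
(u,v)=(e^{t_k},z_{k+1}),\qquad k=1,\ldots,\cN,
\]
and the next center is at $\log z_{\cN+1}+Z=R$.

\begin{lemma}\label{length}
Almost surely $\cN<\infty$, and $F\sim\Exp(1)$.
\end{lemma}

\begin{proof}
Consider the cluster with center $\log u_1$, for which $e^F=v_{\cN}/u_1$. Say
the step from $I_0$ to $I_1$ is to the right, and let $\rho$ be as in that
step. The top of the left wall of $I_1$ is at the level $\ell:=B_\rho+u_1$.
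Let $\zeta$ be the first time after $\rho$ at which $B=\ell$.

As long as $u_{n+1}<v_n$, the step from $I_n$ is to the right and leaves the
left end in place. By \eqref{below}, it also stops before $\zeta$. The
intervals $[x_n,c_n]\subset[\rho,\zeta]$ so obtained are disjoint, and $B$
rises by at least $u_1$ on each. By uniform continuity there are finitely many
of them, so $\cN<\infty$.

For $n=\cN$ we have $u_{n+1}>v_n=\ell-B_{x_n}$, so after $c_n$ the path
reaches $\ell$ before it returns to $B_{x_n}$. Hence
$v_{\cN}=\ell-\min_{[\rho,\zeta]}B$. After $\rho$, the path is a Brownian
motion started at distance $u_1$ below $\ell$. Gambler's ruin gives
$\PP(v_{\cN}/u_1>r)=1/r$ for $r\ge1$.
\end{proof}

It follows that the successive clusters, each paired with the distance to the
next center, are independent copies of $(\cT,R)$, and that
$R\sim\Exp(1)*\Exp(2)$. Thus
\[
\xi^0:=\{\log(u_n/u_0):\ n\ge1\}
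\]
is built in the same way as $\xi^*$, from a renewal process $\psi^0$ on
$(0,\infty)$ with an $\Exp(2)$ delay. It is independent of $u_0$, and its law
does not depend on $\delta$.

\subsection{Letting $\delta$ tend to zero}

Consider the continuous time Markov chain on $\{1,2\}$ that leaves state $i$
at rate $i$. The times at which it enters state $1$ form $\psi^0$ if it starts
from state $2$ at time $0$, and they form $\psi$ if it is stationary. Run
these two versions independently until they meet and together afterwards, and
attach the same clusters to their common gaps. This couples $\xi^0$ and
$\xi^*$ so that they agree on $[T,\infty)$, for some finite random $T>0$.

Take the coupling independent of $u_0$, and shift both processes by
$\log u_0$. By \eqref{points}, the first then has the law of
$\xi\cap(\log u_0,\infty)$. By stationarity, the second still has the law of
$\xi^*$. So for every $L\in\RR$, the total variation distance between the laws
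of $\xi\cap[L,\infty)$ and $\xi^*\cap[L,\infty)$ is at most
$2\PP(\log u_0+T\ge L)$. This tends to $0$ with $\delta$, and
Theorem~\ref{cluster} is proved. \qed

\section{A martingale for the cluster. Proof of Theorem \ref{mgf}}
\label{sec:mgf}

We use the following standard properties of $\Psi$
\citep[\S\S9.10--9.11]{Lebedev}. For $s>0$, $\Psi(a,b;s)$ is entire in
$(a,b)$. As a function of $s$, it is a nonzero solution of
$sG''+(b-s)G'-aG=0$, and its derivative is $-a\Psi(a+1,b+1;s)$. For $a>0$,
\begin{equation}\label{Psi}
\int_0^\infty e^{-y}y^{a-1}(1+y)^{b-a-1}\,dy
=\Gamma(a)\Psi(a,b;1)=\Gamma(a)\Psi(a-b+1,2-b;1).
\end{equation}

\subsection{Negative arguments}

Let $n(t):=\max\{k:t_k\le t\}$ and $S_t:=e^{-t}z_{n(t)+1}$. The process $S$
starts at $1+Y_1$, decays according to $dS=-S\,dt$, and makes independent
$\Exp(1)$ jumps at rate $1$. By \eqref{recursion}, $F$ is the first time at
which $S=1$, and $\cN=n(F)$.

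Fix $\lambda\le0$ and $\mu<0$. Put $\alpha:=e^\lambda$ and
$p:=1-\alpha-\mu>0$, and define
\[
\varphi_j(s):=\int_0^\infty e^{-sy}y^{p-1}(1+y)^{\alpha-j}\,dy,
\qquad j=0,1.
\]
Since $\EE e^{-yY_1}=1/(1+y)$, we have $\EE\varphi_0(s+Y_1)=\varphi_1(s)$. The
derivative in $y$ of $e^{-sy}y^p(1+y)^\alpha$ integrates to zero over
$(0,\infty)$. This says that
$s\varphi_0'+p\varphi_0+\alpha(\varphi_0-\varphi_1)=0$, or
\[
\mu\varphi_0(s)-s\varphi_0'(s)
+\big(\alpha\,\EE\varphi_0(s+Y_1)-\varphi_0(s)\big)=0 .
\]
The left side, evaluated at $S_t$ and multiplied by $\alpha^{n(t)}e^{\mu t}$,
is the drift of
\[
M_t:=\alpha^{n(t)}e^{\mu t}\varphi_0(S_t).
\]
Also $0\le M_t\le\varphi_0(1)$ for $t\le F$. So $M$ stopped at $F$ is a
bounded martingale, and $\EE M_F=\EE M_0$ reads
\begin{equation}\label{ratio}
K(\lambda,\mu)=\alpha\,\frac{\varphi_1(1)}{\varphi_0(1)} .
\end{equation}
By \eqref{Psi}, $\varphi_0(1)=\Gamma(p)\Psi(-\alpha,\mu;1)$ and
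$\varphi_1(1)=\Gamma(p)\Psi(1-\alpha,1+\mu;1)$. This proves \eqref{formula}
for $\lambda\le0$, $\mu<0$.

\subsection{Extension to the whole domain}

We use Landau's theorem \citep[Chapter II, Theorem 5b]{Widder}: if the Laplace
transform of a positive measure on $[0,\infty)$ has a finite abscissa of
convergence, then that real point is a singularity of the transform.

Let $(\lambda,\mu)$ be any point at which $K$ is finite. The function
\[
k(\theta):=K(\lambda+\theta,\mu+\theta)
=\EE\big(e^{\lambda\cN+\mu F}e^{\theta(\cN+F)}\big)
\]
is such a transform, with abscissa $\theta^*\in[0,\infty]$. Let $P(\theta)$
and $Q(\theta)$ be the numerator (including the exponential factor) and the
denominator of \eqref{formula} at $(\lambda+\theta,\mu+\theta)$. Both are
entire. For very negative real $\theta$ we have shown that $Q\ne0$ and $kQ=P$.
Hence $kQ=P$ throughout $\operatorname{Re}\theta<\theta^*$.

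Suppose $\theta^*=0$. Since $k(\theta)\le k(0)<\infty$ for $\theta<0$, the
meromorphic function $P/Q$ has no pole at $0$. It therefore continues $k$
analytically across $0$, contrary to Landau's theorem. So $\theta^*>0$. As $K$
increases in both arguments, it is finite near $(\lambda,\mu)$. Moreover
$K(\lambda,\mu)Q(0)=P(0)$.

Now $Q(0)$ and $P(0)$ are the value and the derivative of
$\Psi(-e^\lambda,\mu;s)$ at $s=1$. They cannot both vanish, because this
function is a nonzero solution of a second order linear equation. So
$Q(0)\ne0$, and \eqref{formula} holds. We have shown that the domain of $K$ is
open. It is convex by H\"older's inequality, and it contains the origin
because $K(0,0)=1$.

\subsection{The first two moments}

Return to $\lambda\le0$, $\mu<0$, and put $q:=1-\alpha$, so that $p=q-\mu$.
Let
\[
A_j:=\int_0^\infty e^{-y}y^p(1+y)^{\alpha-j}\,dy,\qquad j=1,2 .
\]
Then $\varphi_0(1)-\varphi_1(1)=A_1$, and integration by parts gives
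$p\varphi_1(1)=A_1+qA_2$. As $(q,\mu)\to0$ we have $A_1\to1$ and
$A_2\to\gamma$. So \eqref{ratio} becomes
\[
\EE\big((1-q)^{\cN-1}e^{\mu F}\big)
=\Big(1+\frac{p}{1+qA_2/A_1}\Big)^{-1}
=1-p+p^2+\gamma pq+o(q^2+\mu^2).
\]
The left side is smooth near the origin. Comparing the coefficients of $q$,
$q^2$ and $q\mu$ gives
\[
\EE(\cN-1)=1,\qquad \EE\big((\cN-1)(\cN-2)\big)=2+2\gamma,\qquad
\EE\big((\cN-1)F\big)=2+\gamma .
\]
Since $\EE F=1$, these are the moments stated in Theorem~\ref{mgf}. \qed

\section{Proof of Theorem \ref{clt}}\label{sec:clt}

By Theorem~\ref{cluster} we may take $\xi=\xi^*$. Let $\tau_0<\tau_1<\cdots$
be the points of $\psi$ in $[0,\infty)$, and put $R_k:=\tau_k-\tau_{k-1}$ and
$\cN_k:=N[\tau_{k-1},\tau_k)$. The pairs $(\cN_k,R_k)$, $k\ge1$, are
independent copies of $(\cN,R)$. Since $\EE\cN=2$ and $\EE R=3/2$, the
variables $\cN_k-\frac43R_k$ are centered. Also
$m(t):=\max\{k:\tau_k\le t\}$ satisfies $m(t)/t\to2/3$ almost surely. Square
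integrability gives $\cN_k+R_k=o(\sqrt k)$ almost surely, and therefore
\begin{equation}\label{sum}
N[0,t]-\tfrac43t=\sum_{k=1}^{m(t)}\big(\cN_k-\tfrac43R_k\big)+o(\sqrt t)
\qquad\text{almost surely.}
\end{equation}
By the theorem of \citet{Anscombe}, the central limit theorem for i.i.d.\ sums
remains valid for a random number $m(t)$ of terms when $m(t)/t$ converges to a
positive constant. So the limit is normal, with variance
\[
\sigma^2=\frac23\Var\Big(\cN-\frac43R\Big)
=\frac23\Big(2+2\gamma-\frac83(1+\gamma)+\frac{16}9\cdot\frac54\Big)
=\frac{28}{27}-\frac49\gamma .
\]
Here we used $\Var R=5/4$ and the independence of $Z$ from $(\cN,F)$. \qed

\begin{remark}
The computation in Section~4 of \citet{C15} involves
$\EE\cN^2-\frac83\EE(\cN F)$, which equals $-2-\frac23\gamma$. The constant
$-2$ is lost there, and this adds $4/3=36/27$ to $\sigma^2$. Here is a check
that does not use \eqref{formula}. The variable $\cN-1-F$ is a compensated
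Poisson process stopped at $F$, so its variance is $\EE F=1$. Hence the
standard deviation of $\cN-\frac43F$ is at most $1+\frac13$, and
$\sigma^2\le\frac23(\frac{16}9+\frac49)<1.5$. This excludes the value
$\frac{64}{27}-\frac49\gamma\approx2.105$.
\end{remark}

\section{Proof of Corollary \ref{density}}\label{sec:density}

The almost sure limit follows from \eqref{sum} and the strong law of large
numbers. The centers have intensity $1/\EE R=2/3$, and the cluster at a
typical center has the law of $\cT$. So Campbell's formula gives, for a Borel
set $A$ of Lebesgue measure $|A|$,
\[
\EE N(A)=\frac23\int_{\RR}\EE\sum_{t\in\cT}\mathbf 1_A(\tau+t)\,d\tau
=\frac23\,(\EE\cN)\,|A|=\frac43|A| .
\]
This completes the proof. \qed

\end{document}
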